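# Six-dimensional orientifold vacua with reduced rank: the complete list of Kalb-Ramond backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the discrete backgrounds of the $T^4/\mathbb Z_N$ orientifolds with an O9$_-$ plane, and decide for each whether its R-R tadpoles can be cancelled by unmagnetised D9 branes together with either D5 or $\overline{\text{D5}}$ branes. There are 8, 3, 15 and 6 backgrounds for $N=2,3,4,6$. All but one admit a solution, and we construct one in each case. In particular, the $\mathbb Z_6$ orbifold with a $B$-field of rank two or four, the $\mathbb Z_4$ orbifold with rank four, and the $\mathbb Z_4$ orbifold with a $B$-field and O5$_+$ planes on its $\mathbb Z_4$ fixed points all have vacua, both supersymmetric and with Brane Supersymmetry Breaking. These cases had been reported to be inconsistent. The one exception is a non-supersymmetric $\mathbb Z_4$ background, for which we prove a no-go theorem. A single character identity shows that every solution is free of local anomalies.

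## 1 Introduction

World-sheet parity allows a quantised Kalb-Ramond background. If its rank is $b$, the rank of the Chan-Paton group is divided by $2^{b/2}$ [2]. The effect can be described by anticommuting Wilson lines or, after T-duality, by a mixture of O$_+$ and O$_-$ planes [3]. On $T^4/\mathbb Z_2$ the resulting vacua are well understood [4, 5, 9], both with $\mathcal N=(1,0)$ supersymmetry and with Brane Supersymmetry Breaking (BSB) [8].

The other K3 orbifolds have been controversial. Supersymmetric spectra for all $N$ were proposed in [4]. The rank-two $\mathbb Z_6$ model was then found to be anomalous [6], and further objections were raised in [7]. The most recent analysis known to us is that of Leone [1]. It concludes that for $N>2$ only $N=4$, $b=2$ survives, and only if all $\mathbb Z_4$ fixed points support O5$_-$ planes. It also asks whether the exclusions have an origin in equivariant cohomology.

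We settle both questions. Let $n_\pm$ be the number of O5$_\pm$ planes on $T^4$, and let $m$ be the number of O5$_+$ planes fixed by the whole of $\mathbb Z_N$.

**Theorem.** *Consider type IIB on $T^4$ with orientifold group $\mathbb Z_N\times\{1,\Omega\}$, $\mathbb Z_N\subset\mathrm{SU}(2)$, and an O9$_-$ plane. Allow unmagnetised D9 branes with arbitrary Wilson lines, and either D5 or $\overline{\text{D5}}$ branes at arbitrary positions.*

1. *There are 8, 3, 15 and 6 inequivalent discrete backgrounds for $N=2,3,4,6$. They are distinguished by $(b,n_+,m)$.*
2. *The R-R tadpole conditions have a solution in every background except $N=4$, $(b,n_+,m)=(4,10,4)$, where they have none.*
3. *For $N=3,6$ and $b\neq0$, each supersymmetric background has exactly one solution.*
4. *For every solution the irreducible anomalies cancel, and the remainder has the Green-Schwarz-Sagnotti form.*

Of the 22 backgrounds with $b\ne0$, six are admitted in [1], whereas 21 have solutions. The two $\mathbb Z_3$ solutions are those of [4]. That paper also lists the gauge groups that we find in three further cases, but with different spectra (Section 2.4). We know of no earlier consistent construction for the four $\mathbb Z_6$ backgrounds with $b\neq0$, or for the seven solvable $\mathbb Z_4$ backgrounds with $b\ne0$ and $m>0$.

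Our tools are known ones. Discrete orientifold data are described by group cohomology, and Chan-Paton spaces by real projective representations [10]. Equivariant cohomology was applied to O-plane configurations on $T^n/\mathbb Z_2$, $n\le3$, in [11], and to fixed-point-dependent discrete torsion in [12]. Anticommuting Wilson lines on K3 orbifolds were studied in [7]. We apply these ideas to the full space group and solve the resulting conditions.

Section 2 describes the construction and treats each orbifold in turn. Section 3 deals with anomalies and string defects, and Section 4 concludes. Appendix A enumerates the backgrounds.

## 2 Orientifold vacua with a Kalb-Ramond background

Write the orbifold as $\mathbb C^2/\Gamma$, where $\Gamma=\Lambda\rtimes\mathbb Z_N$ is the space group. It is generated by translations $t_1,\dots,t_4$ and a rotation $g$, and for even $N$ we set $R=g^{N/2}$. Let $\Gamma_p$ be the stabiliser of a point $p$, and let $Q=\mathbb C^2$ be the rotation representation. For a rotation $h$ by an angle $\theta$, put
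$$d(h)=2-\mathrm{Tr}_Q\,h=4\sin^2(\theta/2).$$
A non-trivial rotation has $d(h)^2$ fixed points on $T^4$.

**Backgrounds.** After a rephasing, the Chan-Paton matrices preserve the bilinear form defined by $\Omega$. They therefore represent $\Gamma$ up to signs, and a background is a central extension of $\Gamma$ by $\{\pm1\}$, that is, a class in $H^2(\Gamma,\mathbb Z_2)$ [10]. We use the same letter for an element of $\Gamma$ and for a lift of it, and define
$$t_xt_y=(-1)^{\beta(x,y)}\,t_yt_x,\qquad (t_xR)^2=(-1)^{q(x)},\qquad x,y\in\Lambda. \tag{2.1}$$

In the closed sector, the states twisted by $\gamma$ are tensored with the line spanned by the lifts $\pm\gamma$. On these lines $\Gamma$ acts by conjugation and $\Omega$ by inversion. This has two consequences.

First, the momenta in the sector of winding $x$ are shifted by $\beta(x,\cdot)/2$. Thus $\beta=2B/\alpha'$ mod 2, and $b$ is its rank over $\mathbb F_2$.

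Second, $\Omega$ acquires the sign $(-1)^{q(x)}$ in the $R$-twisted sector at $x/2$. For $q(x)=1$ this point supports an O5$_-$ plane and a hyper multiplet. For $q(x)=0$ it supports an O5$_+$ plane and a tensor multiplet [13, 14].

The other twisted sectors are exchanged in pairs by $\Omega$, exactly as in [13]. The closed spectrum thus has $n_T$ tensor multiplets and $21-n_T$ hyper multiplets, where
$$n_T=1+n_+,\quad 10,\quad 5+\tfrac12(n_++m),\quad 7+\tfrac13(n_++2m)\qquad\text{for } N=2,3,4,6. \tag{2.2}$$

**Branes.** The D9 Chan-Paton space $V$ is a real representation of the extension of $\Gamma$. The five-branes at $p$ carry a pseudo-real representation $W_p$ of the extension of $\Gamma_p$, and their distribution is $\mathbb Z_N$-invariant. Real and pseudo-real mean that there is an invariant symmetric or antisymmetric form, so a sum $\rho+\bar\rho$ qualifies as either. The central element acts as $-1$ on all these spaces. We set $\eta=1$ for D5 branes and $\eta=-1$ for $\overline{\text{D5}}$ branes.

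The signs cancel between the two ends of any open string, so $\Gamma$ acts linearly on all open sectors. The direct-channel amplitudes are therefore traces of projectors, and have a particle interpretation at every mass level. Projecting the flat-space spectrum gives the following massless fields.

| Sector | Vector multiplets | Hyper multiplets |
|---|---|---|
| 99 | $(\wedge^2V)^\Gamma$ | $\frac12(\wedge^2V\otimes Q)^\Gamma$ |
| 55 | $(\mathrm{Sym}^2W_p)^{\Gamma_p}$ | $\frac12(\wedge^2W_p\otimes Q)^{\Gamma_p}$ |
| 95 | none | $\frac12(V\otimes W_p)^{\Gamma_p}$ |

*Table 1. Open spectrum, with one $p$ from each orbit. Superscripts denote invariants. Gauginos are left-handed.*

For anti-branes, $\wedge^2$ and $\mathrm{Sym}^2$ are exchanged for the $\bar5\bar5$ fermions. The $9\bar5$ sector then has left-handed fermions in $\frac12(V\otimes W_p)^{\Gamma_p}$ and real scalars in $(V\otimes W_p\otimes Q)^{\Gamma_p}$ [8].

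**Tadpoles.** Each term of a one-loop amplitude is a flat-space trace multiplied by a weight. For Chan-Paton spaces $X$ and $X'$, the weights are:

- $\mathrm{Tr}_X\gamma\;\mathrm{Tr}_{X'}\gamma$ for the annulus with $\gamma$ inserted;
- $\mathrm{Tr}_Xk^2$ for the Möbius strip with $\Omega k$ inserted;
- the sign $k\gamma k^{-1}\gamma$ for the Klein bottle in the $\gamma$-twisted sector with $\Omega k$ inserted. Writing $\gamma=kk'$, this sign is $k^2k'^2$.

Each weight is a product of one factor for each end of the transverse tube. The transverse amplitudes are therefore overlaps of the states
$$\sum_\gamma \mathrm{Tr}_X(\gamma^{-1})\,|B,\gamma\rangle\otimes\gamma,\qquad \sum_k|C,k\rangle\otimes k^2,$$
where $|B,\gamma\rangle$ and $|C,k\rangle$ are the flat-space boundary and crosscap states. Factorisation holds in every background.

The couplings of these flat-space states do not depend on the extension. In the sector twisted by a rotation $h=k^2$, a D9 brane, a D5 brane and the crosscap couple to the massless R-R field in the ratio $1:-d(h):-8(4-d(k))$ [13]. Section 3 recovers these coefficients, with their signs, from Table 1. The tadpole conditions are thus
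$$\dim V=32,\qquad \eta\sum_{p\in T^4}\dim W_p=D\equiv2(n_--n_+), \tag{2.3}$$
$$\mathrm{Tr}_Vh-\eta\,d(h)\,\mathrm{Tr}_{W_p}h=\kappa(h)\equiv 8\sum_{k\in\Gamma_p,\ k^2=\pm h}\pm\,\big(4-d(k)\big), \tag{2.4}$$
for every $p$ and every non-trivial $h\in\Gamma_p$. The vacuum is supersymmetric for $D\ge0$ and of BSB type for $D<0$.

Let $g_p$ denote a generator of $\Gamma_p$. The only non-zero crosscap charges are the following.

| Fixed point | $h$ | $\kappa(h)$ |
|---|---|---|
| $\mathbb Z_3$ | a lift of order three | $8$ |
| $\mathbb Z_4$ with O5$_+$ | $g_p^2$ | $16+16=32$ |
| $\mathbb Z_6$ with O5$_\pm$ | a lift of order three | $8\pm24$ |

Below, $\rho_j$ denotes the character $g\mapsto e^{2\pi ij/N}$, with $j$ integer or half-integer, and $[j]=\rho_j+\rho_{-j}$. The function $q$ is additive under tensor products, and a half-integer $j$ adds the constant 1.

Most of our solutions have the form $V=S\otimes U$, with the translations acting trivially on $U$. If they act irreducibly on $S$, then $(\wedge^2V)^\Lambda$ equals $\wedge^2U$ for real $S$ and $\mathrm{Sym}^2U$ for pseudo-real $S$.

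### 2.1 The $T^4/\mathbb Z_2$ orientifolds

By Appendix A, the eight backgrounds are
$$q=c,\qquad x_1x_2+c,\qquad x_1x_2+x_3x_4+c\quad(c=0,1),\qquad x_1,\qquad x_1x_2+x_3 .$$
Build a real $S$, on which $R=1$, as a tensor product. For each monomial $x_ax_{a+1}$ take a factor on which $(t_a,t_{a+1})=(\sigma_1,\sigma_3)$. For a linear term $x_a$ take a factor on which $t_a=i\sigma_2$.

Let $U$ and $W_0$ be multiples of $\rho_0+\rho_1$ if $q(0)=0$, and of $[\frac12]$ if $q(0)=1$, with dimensions fixed by (2.3). All twisted traces vanish, so (2.4) holds.

The first six backgrounds are the familiar ones. The last two have $n_+=n_-=8$ and need no five-branes. They have $n_T=9$ and gauge groups $\mathrm U(8)^2$ and $\mathrm U(4)^2$; for the former compare [15].

### 2.2 The $T^4/\mathbb Z_4$ orientifolds

Choose $t_2=gt_1g^{-1}$ and $t_4=gt_3g^{-1}$, and put $u=x_1+x_2$, $v=x_3+x_4$. The four $\mathbb Z_4$ fixed points are those with $u=v=0$. We label them $p=00,10,01,11$, with $g_p=g,\ t_1g,\ t_3g,\ t_1t_3g$.

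Table 2 lists the projective representations that we need. There $H=(\sigma_1+\sigma_3)/\sqrt2$, and $\Pi$ exchanges the two factors of $\mathbb C^2\otimes\mathbb C^2$.

| | $t_1,t_2,t_3,t_4$ | $g$ | $q$ | $\mathrm{Tr}\,g_p^2/\dim$ |
|---|---|---|---|---|
| $A$ | $\sigma_1,\sigma_3,1,1$ | $H$ | $x_1x_2$ | $1,0,1,0$ |
| $A'$ | $1,1,\sigma_1,\sigma_3$ | $H$ | $x_3x_4$ | $1,1,0,0$ |
| $\hat A$ | $i\sigma_1,i\sigma_3,1,1$ | $iH$ | $x_1x_2+u$ | $-1,0,-1,0$ |
| $C$ | $\sigma_1,\sigma_1,\sigma_3,\sigma_3$ | $1$ | $uv$ | $1,1,1,-1$ |
| $\hat C$ | $i\sigma_1,i\sigma_1,i\sigma_3,i\sigma_3$ | $1$ | $uv+u+v$ | $1,-1,-1,-1$ |
| $L_\pm$ | $\pm1,\pm1,i\sigma_2,-i\sigma_2$ | $\sigma_3$ | $v$ | $1,1,1,1$ |
| $\hat L$ | $1,1,i\sigma_2,-i\sigma_2$ | $i\sigma_3$ | $v$ | $-1,-1,-1,-1$ |
| $M$ | $\sigma_1\otimes1,\ 1\otimes\sigma_1,\ \sigma_3\otimes1,\ 1\otimes\sigma_3$ | $\Pi$ | $x_1x_3+x_2x_4$ | $1,0,0,0$ |

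*Table 2. Building blocks for $N=4$. Hatted blocks are pseudo-real and the others are real.*

We also use
$$\mathsf e=\rho_0+\rho_2,\qquad \mathsf o=[1],\qquad \mathsf f=[\tfrac12]+[\tfrac32],$$
on which $\mathrm{Tr}\,g^2/\dim$ equals $1$, $-1$ and $0$. Table 3 gives the fifteen backgrounds, with a solution for fourteen of them.

| $(b,n_+,m)$ | $q$ | $n_T$ | $V$ | five-branes | gauge group (D9; five-branes) |
|---|---|---|---|---|---|
| (0,0,0) | $1$ | 5 | $8\mathsf f$ | $W_{00}=8\mathsf f$ | $\mathrm U(8)^2;\ \mathrm U(8)^2$ |
| (0,8,0) | $v+1$ | 9 | $L_+\otimes4\mathsf f$ | none | $\mathrm U(8)$ |
| (0,8,4) | $v$ | 11 | $8L_++8L_-$ | none | $\mathrm{SO}(8)^2$ |
| (2,4,0) | $uv+1$ | 7 | $C\otimes4\mathsf f$ | $W_{00}=4\mathsf f$ | $\mathrm U(4)^2;\ \mathrm U(4)^2$ |
| (2,4,2) | $x_1x_2+1$ | 8 | $A\otimes4\mathsf f$ | $W_{10}=W_{11}=4\mathsf o$ | $\mathrm U(4)^2;\ \mathrm U(4)^2$ |
| (2,4,4) | $uv+u+v$ | 9 | $\hat C\otimes8\mathsf o$ | $W_{00}=8\mathsf o$ | $\mathrm U(8);\ \mathrm U(8)$ |
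| (2,8,2) | $x_1x_2+u+v$ | 10 | $8\,\hat A\otimes\hat L$ | none | $\mathrm{SO}(8)$ |
| (4,6,0) | $x_1x_3+x_2x_4+1$ | 8 | $M\otimes2\mathsf f$ | $W_{00}=2\mathsf f$ | $\mathrm U(2)^2;\ \mathrm U(2)^2$ |
| (4,6,2) | $x_1x_2+x_3x_4+u$ | 9 | $\hat A\otimes A'\otimes4\mathsf o$ | $W_{11}=4\mathsf o$ | $\mathrm U(4);\ \mathrm U(4)$ |
| (0,16,4) | $0$ | 15 | $8(\mathsf e+\mathsf o)$ | all four $W_p=4\mathsf e$ | $\mathrm{SO}(8)^2\times\mathrm U(8);\ \mathrm{USp}(4)^8$ |
| (2,12,0) | $uv+u+v+1$ | 11 | $\hat C\otimes4\mathsf f$ | $W_{00}=4\mathsf f$ | $\mathrm U(4)^2;\ \mathrm U(4)^2$ |
| (2,12,2) | $x_1x_2$ | 12 | $A\otimes4(\mathsf e+\mathsf o)$ | $W_{00}=W_{01}=4\mathsf e$ | $\mathrm{SO}(4)^2\times\mathrm U(4);\ \mathrm{USp}(4)^4$ |
| (2,12,4) | $uv$ | 13 | $C\otimes8\mathsf e$ | $W_{11}=8\mathsf e$ | $\mathrm{SO}(8)^2;\ \mathrm{USp}(8)^2$ |
| (4,10,2) | $x_1x_2+x_3x_4$ | 11 | $A\otimes A'\otimes4\mathsf e$ | $W_{11}=4\mathsf e$ | $\mathrm{SO}(4)^2;\ \mathrm{USp}(4)^2$ |
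| (4,10,4) | $x_1x_3+x_2x_4$ | 12 | no solution | | |

*Table 3. The $\mathbb Z_4$ backgrounds. The first nine are supersymmetric and the last six are of BSB type. The backgrounds (0,0,0) and (0,16,4) are those of [13] and [9]. The backgrounds (2,4,0) and (2,12,0) are those of [1].*

**Verification.** Condition (2.3) is a count of dimensions. Condition (2.4) splits into three checks.

(a) Every $V$ and $W_p$ in the table is isomorphic to its image under $g\to-g$. The traces of $g_p^{\pm1}$ therefore vanish, as required.

(b) At the twelve points with $(u,v)\neq0$ we need $\mathrm{Tr}_V(t_xR)=0$. This is immediate if $V$ has a factor $\mathsf f$ or $\mathsf e+\mathsf o$. In the other rows $R$ is a scalar on $V$, and $t_x$ is traceless by Table 2.

(c) At a $\mathbb Z_4$ point with an O5$_-$ plane, $g_p^2$ has eigenvalues $\pm i$ in equal numbers, so (2.4) holds. With an O5$_+$ plane, $W_p$ is a multiple of $\mathsf o$ for branes and of $\mathsf e$ for anti-branes. In both cases (2.4) becomes
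$$\dim W_p=8-\tfrac14\mathrm{Tr}_V\,g_p^2,$$
which the last column of Table 2 confirms row by row.

**Spectra.** The background (4,6,0) has rank four. Since $\mathrm{Tr}_M\,g_p=(2,0,0,0)$, its solution extends to the family
$$V=M\otimes U,\qquad U=W_{00}=(2+a)[\tfrac12]+(2-a)[\tfrac32],\qquad a=0,1,2 .$$
At the origin $M=3\rho_0+\rho_2$. For $a=2$, Table 1 gives the gauge group $\mathrm U(4)\times\mathrm U(4)$ with hyper multiplets
$$(6;1)+(1;6)+3\,(4;4).$$
Here and below we do not distinguish a representation from its conjugate. The 95 multiplicity is three, rather than $2^{b/2}=4$.

The other supersymmetric solutions with $m>0$ have the following hyper multiplets:

- (4,6,2): $2\,(4;4)$.
- (2,4,4): $2\,(8;8)$.
- (2,4,2): $(6,1;1,1)+(1,6;1,1)+(4,4;1,1)$, and one copy of each of the four 95 bi-fundamentals.
- (2,8,2) and (0,8,4): no charged hyper multiplets.

In each case the open sector has $n_H-n_V=28(9-n_T)$, as the gravitational anomaly requires.

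**The obstructed background.** We first bound the twisted charge that D9 branes can carry.

**Lemma.** *If $b=4$, then $\sum_{x\in\Lambda/2\Lambda}|\mathrm{Tr}_V(t_xR)|\le\dim V$.*

*Proof.* The lifts of $2\Lambda$ commute with all translations. Decompose $V\otimes\mathbb C$ into their joint eigenspaces. Only the eigenspaces preserved by $R$ contribute to the traces.

On such an eigenspace $t_x^2$ is a scalar, so $Rt_xR^{-1}=\pm t_x^{-1}=\phi(x)\,t_x$ for a scalar $\phi(x)$. The function $\phi$ is a character of $\Lambda/2\Lambda$. Since $\beta$ is non-degenerate, there is exactly one $y\in\Lambda/2\Lambda$ such that $t_yR$ commutes with all translations on this eigenspace.

For $x\neq y$, the operator $t_xR$ anticommutes with some translation and is traceless. The trace of $t_yR$ is bounded in modulus by the dimension of the eigenspace. Summing over the eigenspaces proves the claim. ∎

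In the background (4,10,4), condition (2.4) gives $\dim W_p\geq8-\frac14|\mathrm{Tr}_V\,g_p^2|$ at each of the four $\mathbb Z_4$ points. By the Lemma,
$$\sum_p\dim W_p\ \ge\ 32-\tfrac14\cdot32=24. \tag{2.5}$$
Condition (2.3) allows only 8. Hence there is no solution, whatever the Wilson lines and brane positions.

The bound (2.5) is attained if branes and anti-branes are allowed together. Take $V=M\otimes4\mathsf e$, anti-branes $W_{10}=W_{01}=4\mathsf e$, and branes $W_{11}=4\mathsf o$. The net charge is $8-16=D$, and checks (a)–(c) hold.

### 2.3 The $T^4/\mathbb Z_3$ and $T^4/\mathbb Z_6$ orientifolds

Let $h$ be the rotation by $2\pi/3$, and choose $t_2=ht_1h^{-1}$, $t_4=ht_3h^{-1}$. At each of its nine fixed points let $h_p$ be the lift of order three. Put
$$\nu=x_1x_2+x_1+x_2,\qquad \nu'=x_3x_4+x_3+x_4 .$$

Define a pseudo-real doublet $P$ by the unit quaternions
$$t_1=\mathbf i,\quad t_2=\mathbf j,\quad t_3=t_4=1,\quad h=-\tfrac12(1+\mathbf i+\mathbf j+\mathbf k),\quad R=1 .$$
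Conjugation by $h$ permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically, so this is a projective representation, with $q=\nu$. Let $P'$ be its analogue for $t_3,t_4$.

We take $V=S\otimes U$, with $S=1,\ P,\ P\otimes P'$ for $b=0,2,4$. Every $h_p$ acts on $P$ and on $P'$ as an element of order three in $\mathrm{SU}(2)$. Hence $\mathrm{Tr}_S\,h_p=(-1)^{b/2}$ at all nine points.

For $N=3$, condition (2.4) reads $\mathrm{Tr}_Vh_p=8$. It is solved by $U=16\rho_0+8[1]$, $8[1]$ and $8\rho_0$ for $b=0,2,4$. These are the known models with gauge groups $\mathrm{SO}(16)\times\mathrm U(8)$, $\mathrm U(8)$ and $\mathrm{SO}(8)$ [13, 4, 16].

For $N=6$ we place all five-branes at the origin, with $W_0=U$ as in Table 4.

| $(b,n_+,m)$ | $q$ | $n_T$ | $U=W_0$ | gauge group (D9; five-branes) |
|---|---|---|---|---|
| (0,0,0) | $1$ | 7 | $4[\frac12]+8[\frac32]+4[\frac52]$ | $\mathrm U(4)^2\times\mathrm U(8);\ \mathrm U(4)^2\times\mathrm U(8)$ |
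| (2,4,1) | $\nu$ | 9 | $4[1]+4[2]$ | $\mathrm U(4)^2;\ \mathrm U(4)^2$ |
| (4,6,0) | $\nu+\nu'+1$ | 9 | $4[\frac32]$ | $\mathrm U(4);\ \mathrm U(4)$ |
| (0,16,1) | $0$ | 13 | $8\rho_0+8\rho_3+4[1]+4[2]$ | $\mathrm{SO}(8)^2\times\mathrm U(4)^2;\ \mathrm{USp}(8)^2\times\mathrm U(4)^2$ |
| (2,12,0) | $\nu+1$ | 11 | $4[\frac12]+4[\frac52]$ | $\mathrm U(4)^2;\ \mathrm U(4)^2$ |
| (4,10,1) | $\nu+\nu'$ | 11 | $4\rho_0+4\rho_3$ | $\mathrm{SO}(4)^2;\ \mathrm{USp}(4)^2$ |

*Table 4. The $\mathbb Z_6$ backgrounds. The first three are supersymmetric and the last three are of BSB type. Those with $b=0$ were studied in [13, 9].*

**Verification.** The dimensions satisfy (2.3). Each $U$ is invariant under $g\to-g$, so all odd powers of $g$ are traceless.

In every row $\mathrm{Tr}_Uh=8(-1)^{b/2}$, where $h=g^2$ for integer $j$ and $h=-g^2$ for half-integer $j$. Thus $\mathrm{Tr}_Vh_p=8$, which is (2.4) at the eight $\mathbb Z_3$ points. At the origin the left-hand side of (2.4) is $8-24\,\eta\,(-1)^{b/2}$. This equals $32$ in the rows with $m=1$ and $-16$ in those with $m=0$, as required.

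**Spectra.** At the origin $P=[2]$ and $P\otimes P'=2\rho_0+[2]$. The supersymmetric vacua with $b\neq0$ have hyper multiplets
$$b=2:\quad(4,4;1,1)+(1,1;4,4)+(4,1;4,1)+(1,4;1,4),\qquad\qquad b=4:\quad2\,(4;4).$$
Each $\mathrm{SU}(4)$ has eight flavours. Including the twelve neutral hyper multiplets, $n_H-n_V=12=273-29\cdot9$.

The BSB vacuum with $b=2$ has left-handed fermions in the four adjoints and in $(4,1;1,4)+(1,4;4,1)$. Its right-handed fermions are in the $10$ of each factor. The BSB vacuum with $b=4$ has only left-handed open-string fermions. They are in the antisymmetric $6$ of each factor and in $(4,1;4,1)+(1,4;1,4)$. In both vacua the net number of left-handed open-string fermions is $56=28(n_T-9)$.

**Uniqueness.** We now prove part 3 of the Theorem. Let $b\ne0$ and $\eta=1$, let $V$ be arbitrary, and put $\delta_p=8-\mathrm{Tr}_Vh_p$.

The irreducible projective representations of $\Lambda$ are $S\otimes\chi$, where the character $\chi$ is defined modulo a group of order $2^b$. An $h$-invariant coset of this group contains an $h$-invariant character, because $2^b$ is not divisible by three.

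It follows that an irreducible constituent $X$ of $V\otimes\mathbb C$ under $\Lambda\rtimes\mathbb Z_3$ is of one of two kinds. Either it is induced from $\Lambda$, and all $h_p$ are traceless on it. Or it is $S\otimes\chi$ with $\chi(h_p)=e^{2\pi i\ell(p)/3}$, where $\ell$ is an affine function on the set $\mathbb F_3^2$ of fixed points.

The contribution of $X$ to $\delta_p$ is $\frac14\dim X-\mathrm{Re}\,\mathrm{Tr}_Xh_p$. This equals:

- a positive constant, if $X$ is induced;
- $\frac32$ where $\ell=0$ and zero elsewhere, if $X=S\otimes\chi$ and $b=2$;
- $\frac32$ where $\ell\neq0$ and zero elsewhere, if $X=S\otimes\chi$ and $b=4$.

A non-empty level set of $\ell$ has at least three points. Therefore
$$\delta_p\ge0,\qquad\sum_{p\neq0}\delta_p\ge2\delta_0. \tag{2.6}$$
If all $\delta_p$ vanish, then $V=S\otimes U$, and $h$ has on $U$ only the eigenvalues $e^{\pm2\pi i/3}$ for $b=2$, or only the eigenvalue $1$ for $b=4$. For $N=3$ condition (2.4) says precisely that $\delta_p=0$, which proves uniqueness.

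For $N=6$ and $p\ne0$, condition (2.4) gives $\mathrm{Tr}_{W_p}h_p=-\delta_p/3$, so $\dim W_p\ge2\delta_p/3$. At the origin it gives $\mathrm{Tr}_{W_0}h=8(-1)^{b/2}-\delta_0/3$, so $\dim W_0\ge D-\delta_0/3$ for both ranks. Then (2.3) implies $2\sum_{p\ne0}\delta_p\le\delta_0$.

Together with (2.6), this forces all $\delta_p$ to vanish. All D5 branes then sit at the origin, and $h$ has the same eigenvalues on $W_0$ as on $U$.

For $b=4$ we have $R^2=-1$, and self-conjugacy gives $U=W_0=4[\frac32]$. For $b=2$, condition (2.4) at the three O5$_+$ planes away from the origin gives $\mathrm{Tr}_UR=0$. At the origin it then gives $\mathrm{Tr}_{W_0}R=0$. Hence $U=W_0=4[1]+4[2]$. ∎

### 2.4 Discussion

We can now locate the difference with [1]. There the 95 amplitude carries the same factor $2^{b/2}$ for every power of $g$ inserted in the trace. But $2^{b/2}$ is the dimension of the irreducible representation $S$ of the Wilson lines, and the rotations act on $S$. With $g_p^k$ inserted, the correct factor is $\mathrm{Tr}_S\,g_p^k$.

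These traces obey a sum rule. For any unitary representation $X$ of $\Gamma$, averaging $t_xg^k$ over $x$ projects onto the $\Lambda$-invariants. For $g^k\neq1$ this gives
$$\sum_{x\in\Lambda/(1-g^k)\Lambda}\mathrm{Tr}_X(t_xg^k)=d(g^k)^2\;\mathrm{Tr}_{X^\Lambda}\,g^k, \tag{2.7}$$
where the sum has one term for each fixed point of $g^k$. Taking $X=S\otimes\bar S$ yields
$$\sum_p|\mathrm{Tr}_S\,g_p|^2=d(g)^2 .$$

If each non-zero trace had modulus $2^{b/2}$, the number of non-zero terms would be $2^{4-b}$, $2^{2-b}$ and $2^{-b}$ for $N=2,4,6$. These are exactly the numbers of stacks in [1]. For $N=2$, the number $2^{4-b}$ thus counts the fixed points at which $S$ has a non-zero twisted trace. A fractional value means only that $g$ cannot act on $S$ as a scalar.

A scalar action requires $\beta((1-g)x,\cdot)=0$ for all $x$. For $N>2$ and $b\neq0$, this holds only when $N=4$ and $\beta$ is the bilinear form of $uv$. That is the $B$-field of the two $\mathbb Z_4$ models of [1]. For the same $B$-field, the vacua with $m=4$ exist because the sign of $g_p^2$ varies with $p$. The D9 branes alone then cancel the crosscap charge at three of the four points.

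The comparison with [4] is similar. For $N=4$, $b=4$, that paper lists the 95 states $4(2,1;2,1)+4(1,2;1,2)$. Since $M=3\rho_0+\rho_2$ at the origin, our solution has instead
$$3(2,1;2,1)+3(1,2;1,2)+(2,1;1,2)+(1,2;2,1).$$

For $N=6$, the gauge groups of [4] are the correct ones, but they are given with $n_T=7$ and with different matter. By the uniqueness result, those spectra do not occur. For $b=2$, one of the four O5$_+$ planes must sit at the origin, because the other points form triplets. The Chan-Paton matrices therefore obey $g^6=+1$, whereas $g^N=-1$ is imposed in [6].

## 3 Anomalies and unitarity constraints on string defects

The link between tadpoles and anomalies is well known [17]. We derive it in a form that covers all backgrounds, Wilson lines and brane positions at once.

Write $X(h;F)=\mathrm{Tr}_X(he^{iF})$, with $2\pi$ absorbed into $F$. Treat $W=\eta W_p$ as a virtual representation, and let $\mathcal W(F)=\sum_{p\in T^4}W(1;F)$. Since $\mathrm{Sym}^2(-W_p)=\wedge^2W_p$, the character of the left-handed minus right-handed open-string fermions is, for either sign of $\eta$,
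$$\mathcal I=\tfrac12\big[\wedge^2V\otimes(2-Q)\big]^\Gamma+\sum_{\text{orbits}}\big[\mathrm{Sym}^2W-\tfrac12\wedge^2W\otimes Q-\tfrac12V\otimes W\big]^{\Gamma_p}.$$

The characters of $\mathrm{Sym}^2X$ and $\wedge^2X$ are $\frac12[X(k;F)^2\pm X(k^2;2F)]$. Apply (2.7) to the first term, and define $E(h;F)=V(h;F)-d(h)W(h;F)$. A point $p\in T^4$ and a non-trivial $k\in\Gamma_p$ then contribute to $4N\mathcal I$ the amount
$$\frac{E(k;F)^2}{d(k)}-\frac{V(k^2;2F)}{d(k)}+\big(4-d(k)\big)\,W(k^2;2F).$$

If $k$ is a rotation by $\pi$, the last two terms give $-\frac14(-1)^qV(1;2F)$. Otherwise, since $d(k^2)=d(k)(4-d(k))$, they give $-(4-d(k))\,E(k^2;2F)/d(k^2)$. Adding the terms with $k=1$, we obtain
$$4N\,\mathcal I=\sum_{p,h}\frac{E(h;F)^2-\frac18\kappa(h)\,E(h;2F)}{d(h)}+\frac D8\,V(1;2F)+4\,\mathcal W(2F)-2\,V(1;F)\,\mathcal W(F). \tag{3.1}$$
The sum runs over $p\in T^4$ and non-trivial $h\in\Gamma_p$. The quantities $D=2(n_--n_+)$ and $\kappa$ are those defined in (2.3) and (2.4).

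Let a subscript denote the degree in $F$. The single-trace quartic terms of (3.1) are
$$2\sum_{p,h}\frac{(E_0-\kappa)\,E_4}{d}+2(D-\mathcal W_0)\,V_4+2(32-V_0)\,\mathcal W_4 .$$
Their coefficients are exactly the tadpole conditions, so the irreducible gauge anomalies cancel.

For the remaining terms, define the vectors $K=(32,D;\kappa)$ and $Y=(V_2,\mathcal W_2;E_2)$, with the quadratic form
$$\langle X,X\rangle=\frac1N\Big(2X_9X_5-\sum_{p,h}\frac{X_h^2}{d(h)}\Big),\qquad X=(X_9,X_5;X_h).$$
The twisted components are $\mathbb Z_N$-invariant and even under $h\to h^{-1}$. In particular the $R$-twisted component vanishes at an O5$_-$ plane. This leaves one component for each twisted tensor multiplet, so the form has signature $(1,n_T)$.

When the tadpole conditions hold, (3.1) gives
$$\mathcal I_0=-\tfrac7{32}\langle K,K\rangle,\qquad \mathcal I_2=-\tfrac38\langle K,Y\rangle+\sum_{p,h}\frac{E_1^2}{4Nd},\qquad \mathcal I_4=-\tfrac14\langle Y,Y\rangle+\sum_{p,h}\frac{E_1E_3}{2Nd}.$$
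Inserting the values of $\kappa$, we find for $N=2,3,4,6$
$$\tfrac1{128}\langle K,K\rangle=8-n_+,\qquad -1,\qquad 4-\tfrac12(n_++m),\qquad 2-\tfrac13(n_++2m).$$
By (2.2) this equals $9-n_T$ in every case, so $\mathcal I_0=28(n_T-9)$. With $21-n_T$ closed-string hyper multiplets, this is the condition for the irreducible gravitational anomaly to cancel.

The purely gravitational remainder is then $-(9-n_T)\,p_1^2/32$, where $p_1$ is the first Pontryagin form. Adding $\mathcal I_4-p_1\mathcal I_2/24$ gives the full anomaly polynomial
$$I_8=-\frac14\Big\langle Y-\frac{p_1}{32}K,\ Y-\frac{p_1}{32}K\Big\rangle+\frac1{2N}\sum_{p,h}\frac{E_1}{d(h)}\Big(E_3-\frac{p_1}{48}E_1\Big). \tag{3.2}$$
The first term has the Green-Schwarz-Sagnotti form [18]. The second is proportional to abelian field strengths, and has the form cancelled by shifts of the twisted R-R scalars [19]. This proves part 4 of the Theorem.

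The unitarity conditions on D1 and D5$'$ defects [20], in the form tested in [9, 1], need no case-by-case check either. For the non-abelian factors $G_i$ they read
$$\sum_{k_i>0}\frac{k_i\dim G_i}{k_i+h_i^\vee}\le c_L-4,\qquad\sum_{k_i<0}\frac{|k_i|\dim G_i}{|k_i|+h_i^\vee}\le c_R-6,$$
with $c_{L,R}$ counted from the massless fields on the defect.

Each level is a difference $k_i=k_i^L-k_i^R$ of non-negative contributions from left- and right-moving free fermions. The left-movers realise the current algebras at levels $k_i^L$. The sum of the corresponding Sugawara central charges is therefore at most the central charge of these fermions. That is at most $c_L-4$, since the centre-of-mass fields are neutral. The Sugawara charge increases with the level and $k_i\le k_i^L$, so the first inequality follows. The second follows in the same way.

## 4 Conclusions

The $T^4/\mathbb Z_N$ orientifolds with an O9$_-$ plane have 32 discrete backgrounds. Equivariant cohomology restricts where the O5$_+$ planes can sit, but it excludes no rank of the Kalb-Ramond field for any $N$. All 20 supersymmetric backgrounds and 11 of the 12 BSB backgrounds have solutions. The last one fails because its fractional O5$_+$ planes need at least 24 five-branes, while the untwisted tadpole allows 8.

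Consistency here has the same meaning as in [1]: a particle interpretation, factorisation, and the cancellation of R-R tadpoles and local anomalies. We have not examined torsion K-theory charges or global anomalies, and the BSB vacua retain their usual NS-NS tadpoles. Apart from the cases in part 3 of the Theorem, we have not listed all brane configurations within a background. Whether magnetised D9 branes can evade the bound (2.5) is left open.

## Appendix A. Enumeration of the backgrounds

Two backgrounds are equivalent if they differ by a change of lattice basis commuting with $g$, and by a shift of the origin to another $\mathbb Z_N$ fixed point.

**Proposition.** *For even $N$, the function $q$ identifies $H^2(\Gamma,\mathbb Z_2)$ with the $g$-invariant polynomial functions of degree at most two on $\Lambda/2\Lambda$. For $N=3$, the form $\beta$ identifies it with the invariant alternating forms.*

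*Proof.* From (2.1), $Rt_xR^{-1}=(-1)^{q(x)+q(0)}t_x^{-1}$. Applying this to $t_xt_y$ gives
$$q(x+y)+q(x)+q(y)+q(0)=\beta(x,y).$$
Hence $q$ is a function of degree at most two on $\Lambda/2\Lambda$, and it determines $\beta$. Conjugation by $g$ shows that it is invariant.

For $N=2,4$, the group $\Gamma$ is presented by the relators $[t_a,t_{a'}]$, $R^2$ and $(t_aR)^2$. For $N=4$ we add the relations $t_2=gt_1g^{-1}$ and $t_4=gt_3g^{-1}$, which we use to fix the lifts of $t_2$ and $t_4$. An extension is determined by the signs of the relators, and these are determined by $q$. This proves injectivity.

For $N=2$, every monomial is realised by the factors of Section 2.1. For $N=4$, the rotation acts modulo 2 as $x_1\leftrightarrow x_2$, $x_3\leftrightarrow x_4$. The invariant functions are therefore
$$q=\alpha\,x_1x_2+\alpha'x_3x_4+\gamma\,(x_1x_3+x_2x_4)+\delta\,uv+\lambda u+\lambda'v+c. \tag{A.1}$$
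All of them are realised by tensor products of $\rho_{1/2}$ and the blocks of Table 2. This proves surjectivity.

For $N=3$ and $N=6$, the subgroups $\Lambda$ and $\Lambda\rtimes\mathbb Z_2$ are normal of odd index. Restriction therefore identifies $H^2(\Gamma,\mathbb Z_2)$ with the $\mathbb Z_3$-invariant classes of the subgroup. ∎

It remains to count equivalence classes. The lattice is a free module over $\mathbb Z$, $\mathbb Z[i]$ or $\mathbb Z[e^{2\pi i/3}]$. Every module automorphism of $\Lambda/2\Lambda$ is a product of elementary matrices and diagonal units, and so lifts to $\Lambda$.

**$N=2$.** In a symplectic basis for $\beta$, the quadratic part of $q$ is $0$, $x_1x_2$ or $x_1x_2+x_3x_4$. Shifts of the origin remove the linear terms in the variables that appear in it. A remaining linear term can be taken to be a single coordinate, and a shift of that coordinate removes the constant. This leaves the eight forms of Section 2.1.

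**$N=3,6$.** Here $\Lambda/2\Lambda=\mathbb F_4^2$, and $h$ acts as a primitive cube root of unity. The invariant quadratic forms are those of type $z\bar z$, namely the Hermitian forms. These are classified by their rank, with representatives $0$, $\nu$ and $\nu+\nu'$. Adding a constant gives six classes for $N=6$. Their bilinear forms give the three classes for $N=3$.

**$N=4$.** The expression $\beta(x,(1+g)y)$ is a symmetric bilinear form in the variables $(u,v)$, with matrix $\begin{pmatrix}\alpha&\gamma\\ \gamma&\alpha'\end{pmatrix}$. Up to $\mathrm{GL}_2(\mathbb F_2)$ there are four cases.

1. *The matrix vanishes.* Then $q$ is an arbitrary function of $(u,v)$. It is classified by $q(0)$ and by the number of non-zero $(u,v)$ at which $q=1$. This gives 8 classes.
2. *Only $\alpha$ is non-zero.* The substitution $x_{1,2}\to x_{1,2}+v$ removes $\delta$, and the shift by $(1,1,0,0)$ removes $\lambda$. If $\lambda'=1$, the substitution $(x_3,x_4)\to(x_3+x_1,x_4+x_2)$ followed by the same shift changes $c$. This gives 3 classes: $x_1x_2$, $x_1x_2+1$ and $x_1x_2+v$.
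3. *$\alpha=\alpha'=1$ and $\gamma=0$.* The first substitution of case 2 removes $\delta$, and shifts remove $\lambda$ and $\lambda'$. This gives 2 classes, labelled by $c$.
4. *Only $\gamma$ is non-zero.* The exchange $x_3\leftrightarrow x_4$ removes $\delta$, and shifts remove $\lambda$ and $\lambda'$. This gives 2 classes.

There are thus at most fifteen classes. The fifteen rows of Table 3 have distinct invariants $(b,n_+,m)$, so the list is exact. The same invariants separate the classes for the other values of $N$. This proves part 1 of the Theorem.
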